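\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{example}[propn]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\init}{\mathfrak{h}}
\newcommand{\particle}{\mathfrak{p}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Khat}{\widehat{\mathsf{K}}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\kbar}{\overline{\mathsf{k}}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Bl}{\mathsf{B}}
\newcommand{\Ml}{\mathsf{M}}
\newcommand{\Nl}{\mathsf{N}}
\newcommand{\Ul}{\mathsf{U}}
\newcommand{\Vl}{\mathsf{V}}
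\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Hint}{H_{\mathsf{I}}}
\newcommand{\Hsys}{H_{\mathsf{S}}}
\newcommand{\Hpar}{H_{\mathsf{P}}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\uwot}{\mathbin{\overline{\otimes}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\tfrac12}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dyad}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

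\begin{document}

\title[Quasifree cocycles as the limits of quantum random walks]
{Quasifree stochastic cocycles\\ as the limits of quantum random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuous-time limits of unitary quantum random walks are determined for particles in an arbitrary faithful normal state on a von Neumann algebra with separable predual. They are exactly the strongly continuous isometric quantum stochastic cocycles which belong to the quasifree noise algebra of the state. No scaling hypothesis is placed on the walks, and the cocycles may have unbounded generators. The repeated-interactions model is shown to converge to a Hudson--Parthasarathy cocycle if and only if its interaction Hamiltonian is centred and has finite variance. A covariance amplitude for the limit is obtained from the modular operator, and its uniqueness is characterised.
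\end{abstract}

\maketitle

\section{Introduction}

Stochastic integration against quasifree noise goes back to \cite{BSW} and \cite{HuL}, and so is about as old as the Fock-space calculus of Hudson and Parthasarathy \cite{HuP}. Infinite-dimensional noise and unbounded covariances were brought into the theory by Lindsay and Margetts \cite{LiM}. Quantum random walks give a microscopic origin for both kinds of noise. A system which interacts briefly with each of a chain of particles in a vector state obeys, in the limit, a Hudson--Parthasarathy equation \cite{AtP,Be1}. For a finite-dimensional model with thermal particles, Attal and Joye found that the limit equation has no gauge term and that its noises satisfy quasifree It\^o relations \cite{AtJ}. Belton proved convergence, and the absence of gauge terms, for bounded generators and any faithful normal state on a type~I factor \cite{Be2}, and later treated non-faithful states \cite{Be3}.

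The most general identification of the limit noise known to us is that of Belton, Gnacik, Lindsay and Zhong \cite[Theorems~6.4 and~6.8]{BGLZ}. They take a faithful normal state $\rho$ on $B(\particle)$ and a total Hamiltonian
\[
\Hsys\ot I+I\ot\Hpar+\tau^{-1/2}\Hint
\]
on $\init\ot\particle$ whose three terms are bounded. They show that the limit as $\tau\to0+$ is quasifree, with an explicit covariance amplitude $\Sigma(\rho)$, under three assumptions: the ratios of consecutive distinct eigenvalues of the density matrix are bounded away from~$1$; the operator $\Hint$ is partially conjugatable; and $\Hint$ has no diagonal part. They also give a sufficient condition for the amplitude to be unique.

This article has two aims: to determine all the possible limits, and to replace these assumptions by a necessary and sufficient condition. The main results are Theorems~\ref{thm:main} and~\ref{thm:RI}. Let $\rho$ be any faithful normal state on a von Neumann algebra $\Ml$ with separable predual. The state determines an algebra $\Nl_\rho$ of quasifree noise, which is the tensor product of an Araki--Woods algebra and the algebra of a classical Brownian motion. The first theorem says that \emph{a process is a limit of quantum random walks with unitary generators in $B(\init)\uwot\Ml$ if and only if it is a strongly continuous isometric cocycle in $B(\init)\uwot\Nl_\rho$}. The generators may depend on the time step in any way, and the limit need not have a bounded stochastic generator. The second theorem concerns the total Hamiltonian $H_0+\tau^{-1/2}\Hint$, where $H_0$ is bounded and $\Hint$ is any self-adjoint operator affiliated with $B(\init)\uwot\Ml$. It says that \emph{the walks converge to a Hudson--Parthasarathy cocycle if and only if $\Hint$ has mean zero and finite variance in the state~$\rho$}. It also gives the covariance amplitude of the limit, and a necessary and sufficient condition for this to be unique.

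We call a cocycle quasifree when it belongs to the noise algebra. This extends the definition of \cite{BGLZ}, and some extension is unavoidable. The exchange interaction of Example~\ref{ex:swap} violates all three assumptions, and its limit lies outside the class considered there.

Several earlier results are close to parts of ours. Belton, Gnacik and Lindsay realise cocycles with bounded generators as limits of walks \cite{BGL}; their walks are not constrained to lie in a particle algebra. Bouten and van Handel use the Trotter--Kato theorem to test convergence to a given cocycle, allowing unbounded coefficients, when the noise is finite dimensional \cite{BvH}. Proposition~\ref{propn:walkcrit} adapts their method, which builds on the semigroup approach of Lindsay and Wills \cite{LW1,LW2}. The use of Araki's duality theorem for quasifree noise follows \cite{LiM}; see \cite{Gou} for a recent use of the commutant in filtering. For bounded generators, our description of quasifree cocycles is akin to the correspondence between unitary and additive cocycles of Hellmich, K\"ostler and K\"ummerer \cite{HKK}.

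Section~\ref{sec:CCR} constructs the noise algebra and Section~\ref{sec:cocycles} describes its cocycles. The main analytic step is in Section~\ref{sec:approx}, where every quasifree isometric cocycle is approximated by quasifree unitary cocycles with bounded generators. A form estimate, which exploits the commutant, first gives approximating generators that are merely dissipative. The excess dissipation is then exchanged for a random Hamiltonian with a Cauchy-distributed coupling constant. Covariance amplitudes are discussed in Section~\ref{sec:unique}, and the main theorems are proved in Section~\ref{sec:QRW}.

\begin{notation}
Hilbert spaces are complex and separable, and inner products are linear on the right. The system space $\init$ is fixed throughout and is written as the first tensor factor. Operators are ampliated without change of notation, and $\uwot$ is the von Neumann tensor product. For a vector $\xi$ we write $E_\xi\colon u\mapsto u\xi:=u\ot\xi$, where $u\in\init$, and $E^\xi:=E_\xi^*$. If $X\in B(\init;\init\ot\mathsf{H})$ and $u,v\in\init$ then $X[u,v]:=(\langle u|\ot I)Xv\in\mathsf{H}$. For families of operators indexed by $t\in\Rplus$, the statement $X^n\to X$ means that
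\begin{equation}\label{eqn:conv}
\sup_{t\in[0,r]}\norm{(X^n_t-X_t)\xi}\to0\qquad\text{for every vector $\xi$ and all $r>0$.}
\end{equation}
On families of contractions, this convergence is given by a metric. We often use the fact that contractions which converge weakly to an isometry converge strongly.
\end{notation}

\section{CCR representations}\label{sec:CCR}

In this section we attach a noise algebra to a faithful state and put it in Araki--Woods form. The material is standard, but Lemma~\ref{lemma:sep} underlies every convergence proof below.

\subsection*{Fock space}
Given a Hilbert space $\Kil$, let $\Fock$ be the Boson Fock space over $L^2(\Rplus;\Kil)$, with exponential vectors $\ve(f)$ and vacuum $\Omega=\ve(0)$. The Weyl operators are the unitaries such that
\begin{equation}\label{eqn:Weyl}
\Weyl(f)\ve(g)=\exp\bigl(-\half\norm f^2-\ip fg\bigr)\,\ve(f+g),
\end{equation}
and $f\mapsto\Weyl(f)$ is strongly continuous. For a closed real subspace $\Ul$ of $\Kil$, let $\Step(\Ul)$ be the set of compactly supported $\Ul$-valued step functions, and set
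\[
\Nl(\Ul):=\{\Weyl(f):f\in L^2(\Rplus;\Ul)\}'',\qquad
\Ul':=\{y\in\Kil:\im\ip xy=0\text{ for all }x\in\Ul\}.
\]
Note that $\Ul''=\Ul$. The following is Araki's theorem \cite{Ara}, applied to the subspace $L^2(\Rplus;\Ul)$.

\begin{thm}\label{thm:Araki}
The commutant of $\Nl(\Ul)$ is $\Nl(\Ul')$. If $\Ul$ is total in $\Kil$ then $\Omega$ is cyclic for $\Nl(\Ul)$.
\end{thm}

\subsection*{The noise of a faithful state}
For the rest of the article, $\rho$ is a faithful normal state on a von Neumann algebra $\Ml$ with separable predual. We let $\Ml$ act on its GNS space $\Khat$, with cyclic and separating vector $\omega$, and take $\Kil:=\Khat\ominus\Comp\omega$. The modular operator and conjugation are $\Delta$ and $J$; both fix $\omega$, and we write $\ol z:=Jz$. Set
\[
\Vl:=\ol{\{a\omega: a\in\Ml,\ a^*=-a,\ \rho(a)=0\}},\qquad
\Nl_\rho:=\Nl(\Vl),
\]
\[
\Al:=B(\init)\uwot\Ml\qquad\text{and}\qquad\Bl:=B(\init)\uwot\Nl_\rho .
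\]
The vacuum state on $\Nl_\rho$ is quasifree, and its covariance is the two-point function of $\rho$.

By Tomita--Takesaki theory, the closure of $\Ml_{\rm sa}\omega$ is the fixed-point space of the involution $J\Delta^{1/2}$, and its symplectic complement in $\Khat$ is the closure of $\Ml'_{\rm sa}\omega$ (see \cite{RvD}). Multiplying by $\ri$ and splitting off $\Comp\omega$ gives
\begin{align}
\Vl&=\{z\in\Kil\cap\Dom\Delta^{1/2}:J\Delta^{1/2}z=-z\},\label{eqn:V}\\
\Vl'&=\ol{\{b\omega:b\in\Ml',\ b^*=-b,\ \ip\omega{b\omega}=0\}}.\label{eqn:Vprime}
\end{align}
Since $\rho$ is faithful, $\Ml'\omega$ is dense in $\Khat$, and so $\Vl'$ is total in $\Kil$.

\begin{lemma}\label{lemma:sep}
\mbox{}
\begin{itemize}
\item[(a)] A bounded operator on $\init\ot\Fock$ lies in $\Bl$ if it commutes with $\Weyl(z1_{[0,r)})$ for all $r>0$ and all $z$ in a dense subset of $\Vl'$.
\item[(b)] The set $\{\ve(g):g\in\Step(\Vl')\}$ is total in $\Fock$.
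\item[(c)] Let $X\in\Bl$ be an isometry, and let $(X_n)$ be a sequence of contractions whose weak cluster points all lie in $\Bl$. If
$E^{\ve(g)}X_nE_\Omega\to E^{\ve(g)}XE_\Omega$ weakly for all $g\in\Step(\Vl')$, then $X_n\to X$ strongly.
\end{itemize}
\end{lemma}

\begin{proof}
The operators in (a) generate $\Nl(\Vl')$, by the Weyl relations and strong continuity. Moreover, the linear span of $\{\Weyl(g):g\in\Step(\Vl')\}$ is a strongly dense $*$-subalgebra of $\Nl(\Vl')$. Thus (a) and (b) follow from Theorem~\ref{thm:Araki}.

For (c), let $X'$ be a cluster point. Then $(X'-X)E_\Omega=0$ by (b). As $X'-X$ commutes with $\Weyl(g)$, it follows that $(X'-X)E_{\ve(g)}=0$ for all $g\in\Step(\Vl')$, so $X'=X$. By weak compactness, $X_n\to X$ weakly, and hence strongly.
\end{proof}

\subsection*{Araki--Woods representations}
Write $\Kil=\kil\oplus\kbar\oplus\Kil_0$, where the summands are the spectral subspaces of $\Delta|_\Kil$ for $(0,1)$, $(1,\infty)$ and $\{1\}$. Since $J\Delta J=\Delta^{-1}$, the conjugation $J$ exchanges $\kil$ with $\kbar$ and preserves $\Kil_0$. Let
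\[
\mathcal T:=\{T\in B(\kil):0\les T\les I,\ \Ker(I-T)=\{0\}\},
\]
and for $T\in\mathcal T$ set
\[
C_T:=(I-T^2)^{-1/2},\qquad S_T:=TC_T,\qquad
\Sigma_T:=\begin{bmatrix}C_T&0\\0&JS_TJ\end{bmatrix}.
\]
We call $\Sigma_T$ an \emph{amplitude}. It is bounded if and only if $\norm T<1$. The bounded amplitudes are the gauge-invariant AW~amplitudes of \cite{BGLZ}, with $T=\tanh A$ in the notation used there. The real-linear map $x\mapsto\Sigma_T(x,-\ol x)$, defined on $\Dom C_T$, has range
\[
\Ul_T:=\{(z,-\ol{Tz}):z\in\kil\}\subseteq\kil\oplus\kbar,
\]
so $\Nl(\Ul_T)$ is generated by the Araki--Woods representation \cite{ArW} with amplitude $\Sigma_T$. Let $\Vl_0:=\{z\in\Kil_0:\ol z=-z\}$. The inner product is real on $\Vl_0$, so $\Nl(\Vl_0)$ is the commutative algebra of a Brownian motion of dimension $\dim\Kil_0$. Finally, set
\[
T(\rho):=\Delta^{1/2}|_\kil\in\mathcal T\qquad\text{and}\qquad\Sigma(\rho):=\Sigma_{T(\rho)}.
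\]

\begin{propn}\label{propn:AW}
We have $\Vl=\Ul_{T(\rho)}\oplus\Vl_0$. Thus $\Nl_\rho$ is the tensor product of the Araki--Woods algebra with amplitude $\Sigma(\rho)$ and the algebra of a Brownian motion.
\end{propn}

\begin{proof}
Let $z=(z_1,z_2,z_0)\in\Kil$. If $z\in\Vl$ then the last two components of the identity in \eqref{eqn:V} read $z_2=-\ol{T(\rho)z_1}$ and $\ol{z_0}=-z_0$. Conversely, these relations say that $z=z_1-J\Delta^{1/2}z_1+z_0$ with $z_0\in\Vl_0$. Then $z\in\Vl$, because $J\Delta^{1/2}$ is an involution.
\end{proof}

\begin{example}\label{ex:typeI}
Let $\Ml=B(\particle)$, and let the density matrix $\varrho$ have distinct eigenvalues $\gamma_0>\gamma_1>\cdots$, with spectral projections $P_\alpha$. Then $\Khat$ is the Hilbert--Schmidt class, $\omega=\varrho^{1/2}$, $J$ is the adjoint operation and $\Delta$ acts on $P_\alpha\Khat P_\beta$ as the scalar $\gamma_\alpha/\gamma_\beta$. Hence $\kil$ is the sum of the blocks with $\alpha>\beta$. On such a block, $C_{T(\rho)}$ and $S_{T(\rho)}$ act as
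\[
\sqrt{\gamma_\beta/(\gamma_\beta-\gamma_\alpha)}\qquad\text{and}\qquad\sqrt{\gamma_\alpha/(\gamma_\beta-\gamma_\alpha)}.
\]
So $\Sigma(\rho)$ is bounded exactly when $\inf_\alpha\gamma_\alpha/\gamma_{\alpha+1}>1$. This is the decay assumption of \cite{BGLZ}, and when it holds $\Sigma(\rho)$ is the amplitude defined there.
\end{example}

\section{Quasifree stochastic cocycles}\label{sec:cocycles}

In this section we define quasifree cocycles, identify those with bounded generators and give a criterion for convergence. Let $\Fock_{t)}$ be the Fock space over $L^2([0,t);\Kil)$. Let $(\sigma_r)_{r\ges0}$ be the semigroup of endomorphisms of $B(\init\ot\Fock)$ induced by the right shift on $L^2(\Rplus;\Kil)$.

\begin{defn}\label{defn:cocycle}
An \emph{isometric cocycle} is a family $Y=(Y_t)_{t\ges0}$ of isometries such that
\[
Y_t\in B(\init\ot\Fock_{t)})\ot I,\qquad Y_0=I\qquad\text{and}\qquad Y_{r+t}=\sigma_r(Y_t)Y_r\qquad\text{for all }r,t\ges0,
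\]
with $Y_t\to I$ strongly as $t\to0+$. It is \emph{$\Ul$-quasifree} if $Y_t\in B(\init)\uwot\Nl(\Ul)$ for all $t$, and \emph{$\rho$-quasifree} if it is $\Vl$-quasifree.
\end{defn}

For $x,y\in\Kil$, the operators $P^{x,y}_t:=E^{\ve(x1_{[0,t)})}Y_tE_{\ve(y1_{[0,t)})}$ form a $C_0$-semigroup on $\init$, whose generator we denote by $Z^{x,y}$. Suppose that $f,g\in\Step(\Kil)$ take the values $x_j$ and $y_j$ on $[r_j,r_{j+1})$, where $0=r_0<\cdots<r_{m+1}=\infty$, and let $s_j(t)$ be the length of $[r_j,r_{j+1})\cap[0,t)$. The cocycle identity gives the semigroup decomposition \cite{LW1}:
\begin{equation}\label{eqn:decomp}
E^{\ve(f)}Y_tE_{\ve(g)}=\exp\Bigl(\int_t^\infty\ip{f(s)}{g(s)}\,\rd s\Bigr)\,P^{x_m,y_m}_{s_m(t)}\cdots P^{x_0,y_0}_{s_0(t)}.
\end{equation}
We abbreviate $P^{x,0}$ and $Z^{x,0}$ to $P^x$ and $Z^x$. Note that $\norm{P^x_t}\les e^{t\norm x^2/2}$.

A \emph{Hudson--Parthasarathy (HP) cocycle} is a unitary cocycle for which $P^0$ is norm continuous. These cocycles are in bijection with the triples $(H,L,W)$ in which $H\in B(\init)$ is self-adjoint, $L\in B(\init;\init\ot\Kil)$ and $W\in B(\init\ot\Kil)$ is unitary. The cocycle with \emph{generator} $(H,L,W)$ solves the corresponding quantum Langevin equation, and has
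\begin{equation}\label{eqn:Zxy}
Z^{x,y}=\ri H-\half L^*L+E^xL-L^*WE_y+E^xWE_y;
\end{equation}
see \cite[Theorem~3.9 and Corollary~3.12]{BGLZ}. It is \emph{Gaussian} if $W=I$.

\begin{propn}\label{propn:HP}
The HP~cocycle $U$ with generator $(H,L,W)$ is $\Ul$-quasifree if and only if $WE_z=E_z$ for all $z\in\Ul'$ and $L[u,u]\in\Ul$ for all $u\in\init$. In particular, $U$ is $\rho$-quasifree if and only if it is Gaussian and $L[u,u]\in\Vl$ for all $u\in\init$.
\end{propn}

\begin{proof}
By Theorem~\ref{thm:Araki}, $U$ is $\Ul$-quasifree if and only if $\Weyl(k)^*U_t\Weyl(k)=U_t$ for all $k\in\Step(\Ul')$ and $t\ges0$. By \eqref{eqn:Weyl},
\[
E^{\ve(f)}\Weyl(k)^*U_t\Weyl(k)E_{\ve(g)}=e^{-\norm k^2-\ip fk-\ip kg}\,E^{\ve(f+k)}U_tE_{\ve(g+k)}.
\]
In view of \eqref{eqn:decomp}, the condition therefore holds if and only if
\[
Z^{x+z,y+z}-\norm z^2-\ip xz-\ip zy=Z^{x,y}\qquad\text{for all }x,y\in\Kil\text{ and }z\in\Ul'.
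\]
By \eqref{eqn:Zxy}, this equation is
\[
E^zL-L^*WE_z+E^x(W-I)E_z+E^z(W-I)E_y+E^z(W-I)E_z=0.
\]
Varying $x$ shows that it forces $WE_z=E_z$. Given this, $E^zW=E^z$ by unitarity, and the equation says that $E^zL$ is self-adjoint. Equivalently, $\ip z{L[u,u]}$ is real for all $u\in\init$. The first claim follows because $\Ul''=\Ul$, and the second because $\Vl'$ is total.
\end{proof}

We use the Trotter--Kato theorem in the following form. It is obtained from \cite[Chapter~1, Theorems~6.1 and~6.5]{EtK} by rescaling.

\begin{thm}\label{thm:TK}
Let $c\ges0$, and let $P$ be a $C_0$-semigroup on $\init$, with generator $Z$, such that $\norm{P_t}\les e^{ct}$. Suppose that either
\begin{itemize}
\item[(a)] each $P^n$ is a $C_0$-semigroup obeying the same bound, with generator $Z_n$, or
\item[(b)] $P^n_t=R_n^{\lfloor t/\tau_n\rfloor}$ and $Z_n=\tau_n^{-1}(R_n-I)$, where $\tau_n\to0+$ and $\norm{R_n}\les1+c\tau_n$.
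\end{itemize}
Then $P^n\to P$ if and only if, for each $u\in\Dom Z$, there are $u_n\in\Dom Z_n$ such that $u_n\to u$ and $Z_nu_n\to Zu$.
\end{thm}

We express the last condition by saying that $Z_n\to Z$ \emph{in the graph sense}. It holds if $(\lambda-Z_n)^{-1}\to(\lambda-Z)^{-1}$ strongly for some $\lambda>c$: take $u_n=(\lambda-Z_n)^{-1}(\lambda-Z)u$.

\begin{propn}\label{propn:cocyclecrit}
Let $Y$ and $Y^1,Y^2,\ldots$ be $\rho$-quasifree isometric cocycles, with associated generators $Z^x$ and $Z^x_1,Z^x_2,\ldots$. Then $Y$ is strongly continuous on $\Rplus$. If $Z^x_n\to Z^x$ in the graph sense for all $x\in\Vl'$, then $Y^n\to Y$.
\end{propn}

\begin{proof}
Let $t_n\to t$. Under the hypothesis, Theorem~\ref{thm:TK} and \eqref{eqn:decomp} give
\[
E^{\ve(g)}Y^n_{t_n}E_\Omega\to E^{\ve(g)}Y_tE_\Omega\qquad\text{strongly, for all }g\in\Step(\Vl').
\]
Hence $Y^n_{t_n}\to Y_t$ strongly, by Lemma~\ref{lemma:sep}(c). Taking $Y^n=Y$ shows that $Y$ is strongly continuous. As the convergent sequence $(t_n)$ is arbitrary, \eqref{eqn:conv} follows.
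\end{proof}

\section{Approximation by Hudson--Parthasarathy cocycles}\label{sec:approx}

In this section we prove that the $\rho$-quasifree HP~cocycles are dense in the set of all $\rho$-quasifree isometric cocycles. Nothing is assumed about the domains of the generators $Z^x$.

Fix a $\rho$-quasifree isometric cocycle $Y$. For $h\in(0,1]$, write
\[
Y_h-I=-\Theta_h+\ri A_h,\qquad\text{with $\Theta_h,A_h\in\Bl$ self-adjoint.}
\]
Then
\begin{equation}\label{eqn:Theta}
0\les\Theta_h\les2I,\qquad(Y_h-I)^*(Y_h-I)=2\Theta_h\qquad\text{and}\qquad A_h^2\les2\Theta_h.
\end{equation}
The last inequality holds because $A_h^2+(I-\Theta_h)^2=\half(Y_h^*Y_h+Y_hY_h^*)\les I$. Let $j_h\colon\Kil\to\Fock$ be the isometry which sends $x$ to the one-particle vector $h^{-1/2}x1_{[0,h)}$, and set
\[
K_h:=h^{-1}E^\Omega(Y_h-I)E_\Omega,\qquad L_h:=\ri h^{-1/2}j_h^*A_hE_\Omega\qquad\text{and}\qquad Z^x_h:=K_h+E^xL_h.
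\]
By \eqref{eqn:Theta}, for all $u\in\init$,
\begin{equation}\label{eqn:q}
q_h(u):=-\re\ip u{K_hu}=h^{-1}\norm{\Theta_h^{1/2}u\Omega}^2\qquad\text{satisfies}\qquad\norm{L_hu}^2\les2q_h(u).
\end{equation}
The operator $L_h$ is built from $A_h$, rather than $Y_h$, in order to obtain part (a) of the next lemma. Part (b) shows that nothing is lost by this choice.

\begin{lemma}\label{lemma:Yosida}
\mbox{}
\begin{itemize}
\item[(a)] $L_h[u,u]\in\Vl$ for all $u\in\init$ and $h\in(0,1]$.
\item[(b)] If $x\in\Vl'$ and $\lambda:=1+\norm x^2$ then $(\lambda-Z^x_h)^{-1}\to(\lambda-Z^x)^{-1}$ strongly as $h\to0+$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x\in\Vl'$, and let $\phi$ be the self-adjoint operator such that $e^{\ri s\phi}=\Weyl(sx1_{[0,h)})$ for all $s\in\Real$. Bounded Borel functions of $\phi$ commute with $\Bl$, and $\ri\phi\Omega$ is the one-particle vector $x1_{[0,h)}$. In the vacuum state $\phi$ is centred Gaussian with variance $h\norm x^2$, so $\norm{\phi^2\Omega}=\sqrt3\,h\norm x^2$.

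(a) We have $\ip x{L_h[u,u]}=h^{-1}\ip{\phi\,u\Omega}{A_hu\Omega}$. This is real, since $A_h$ is self-adjoint and commutes with the spectral projections of $\phi$. Hence $L_h[u,u]\in\Vl''=\Vl$.

(b) We compare $Z^x_h$ with $\wt Z_h:=h^{-1}(P^x_h-I)$, using the norm
\[
\norm u_h:=\bigl(\norm u^2+q_h(u)\bigr)^{1/2}.
\]
Below, $C$ denotes constants that depend only on $\norm x$. Write $\ve(x1_{[0,h)})=\Omega+\ri\phi\Omega+\eta_h$, so that $\norm{\eta_h}\les Ch$. Since $P^x_h-I=E^{\ve(x1_{[0,h)})}(Y_h-I)E_\Omega$,
\[
\wt Z_h-Z^x_h=h^{-1}E^{\eta_h}(Y_h-I)E_\Omega-h^{-1}E^{\ri\phi\Omega}\Theta_hE_\Omega.
\]
Let $u,v\in\init$. By \eqref{eqn:Theta} and \eqref{eqn:q}, both $\norm{(Y_h-I)u\Omega}$ and $\norm{\Theta_hu\Omega}$ are at most $(2hq_h(u))^{1/2}$. Therefore
\[
h^{-1}|\ip{v\eta_h}{(Y_h-I)u\Omega}|\les Ch^{1/2}\norm v\,q_h(u)^{1/2}.
\]
For the second term, let $\phi_1:=\phi\,1_{[-h^{1/4},h^{1/4}]}(\phi)$. This operator commutes with $\Theta_h^{1/2}$, so
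\[
h^{-1}|\ip{\phi_1v\Omega}{\Theta_hu\Omega}|=h^{-1}|\ip{\phi_1\Theta_h^{1/2}v\Omega}{\Theta_h^{1/2}u\Omega}|\les h^{1/4}q_h(v)^{1/2}q_h(u)^{1/2}.
\]
Also $\norm{(\phi-\phi_1)\Omega}\les h^{-1/4}\norm{\phi^2\Omega}\les Ch^{3/4}$, so
\[
h^{-1}|\ip{(\phi-\phi_1)v\Omega}{\Theta_hu\Omega}|\les Ch^{1/4}\norm v\,q_h(u)^{1/2}.
\]
Together these three estimates give
\begin{equation}\label{eqn:form}
|\ip v{(\wt Z_h-Z^x_h)u}|\les Ch^{1/4}\norm v_h\norm u_h.
\end{equation}

Next, $\norm x\norm u\norm{L_hu}\les\norm x^2\norm u^2+\half q_h(u)$ by \eqref{eqn:q}, and so
\[
\re\ip u{(\lambda-Z^x_h)u}\ges\half\norm u_h^2.
\]
For small $h$, it follows from \eqref{eqn:form} that $\re\ip u{(\lambda-\wt Z_h)u}\ges\frac14\norm u_h^2$. The bounded operators $\lambda-Z^x_h$ and $\lambda-\wt Z_h$ are then invertible, and
\[
\norm{(\lambda-(Z^x_h)^*)^{-1}w}_h\les2\norm w\quad\text{and}\quad\norm{(\lambda-\wt Z_h)^{-1}w}_h\les4\norm w\qquad\text{for all }w\in\init.
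\]
The resolvent identity and \eqref{eqn:form} now yield
\[
\norm{(\lambda-\wt Z_h)^{-1}-(\lambda-Z^x_h)^{-1}}\les Ch^{1/4}.
\]
Finally, if $w\in\init$ and $u:=(\lambda-Z^x)^{-1}w$ then
\[
(\lambda-\wt Z_h)^{-1}w-u=(\lambda-\wt Z_h)^{-1}(\wt Z_hu-Z^xu)\to0,
\]
by the definition of the generator $Z^x$.
\end{proof}

The pair $(K_h,L_h)$ need not generate a unitary cocycle, since \eqref{eqn:q} is only an inequality. We correct this with the Poisson formula. The idea of passing from dissipative to unitary evolutions through boundary values of holomorphic functions appears in work of Feldman \cite{Fel} and Nelson \cite{Nel} on the Schr\"odinger equation.

\begin{thm}\label{thm:approx}
For every $\rho$-quasifree isometric cocycle $Y$, there is a sequence of $\rho$-quasifree HP~cocycles $U^n$ such that $U^n\to Y$.
\end{thm}

\begin{proof}
By \eqref{eqn:q}, we may write $K_h=\ri H_h-\half L_h^*L_h-B_h$, with $H_h$ self-adjoint and $B_h\ges0$. For $\zeta\in\Comp$ and $x\in\Vl'$, set
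\[
Z^x_h(\zeta):=\ri H_h-\half L_h^*L_h+E^xL_h-\zeta B_h.
\]
If $\re\zeta\ges0$ then
\[
\re\ip u{Z^x_h(\zeta)u}\les-\half\norm{L_hu}^2+\norm x\norm u\norm{L_hu}\les\half\norm x^2\norm u^2,
\]
and so $\norm{\exp sZ^x_h(\zeta)}\les e^{s\norm x^2/2}$ for all $s\ges0$. Since $Z^x_h(1)=Z^x_h$, Lemma~\ref{lemma:Yosida}(b) and Theorem~\ref{thm:TK} imply that
\begin{equation}\label{eqn:atone}
\exp sZ^x_h(1)\to P^x_s\qquad\text{strongly as }h\to0+.
\end{equation}

For $y\in\Real$, let $U^{h,y}$ be the HP~cocycle with generator $(H_h-yB_h,L_h,I)$. Its associated generators are the operators $Z^x_h(\ri y)$. It is $\rho$-quasifree, by Lemma~\ref{lemma:Yosida}(a) and Proposition~\ref{propn:HP}. By Proposition~\ref{propn:cocyclecrit}, the map $(y,t)\mapsto U^{h,y}_t$ is strongly continuous.

Let $\mu(\rd y):=\pi^{-1}(1+y^2)^{-1}\rd y$. Fix $u\in\init$ and $t\ges0$, and set
\[
\xi_h:=\int_\Real U^{h,y}_tu\Omega\;\mu(\rd y),\qquad\text{so that }\norm{\xi_h}\les\norm u.
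\]
Let $g\in\Step(\Vl')$ take the values $x_0,\ldots,x_m$, and let the lengths $s_j(t)$ be as in \eqref{eqn:decomp}. The function
\[
\Phi_h(\zeta):=\exp\bigl(s_m(t)Z^{x_m}_h(\zeta)\bigr)\cdots\exp\bigl(s_0(t)Z^{x_0}_h(\zeta)\bigr)u
\]
is entire, and is bounded on the closed right half-plane. Furthermore, $\Phi_h(\ri y)=E^{\ve(g)}U^{h,y}_tu\Omega$. The Poisson formula, \eqref{eqn:atone} and \eqref{eqn:decomp} therefore give
\[
E^{\ve(g)}\xi_h=\int_\Real\Phi_h(\ri y)\,\mu(\rd y)=\Phi_h(1)\to E^{\ve(g)}Y_tu\Omega\qquad\text{as }h\to0+.
\]
By Lemma~\ref{lemma:sep}(b), $\xi_h\to Y_tu\Omega$ weakly. Since $Y_t$ is an isometry,
\begin{equation}\label{eqn:mean}
\int_\Real\norm{(U^{h,y}_t-Y_t)u\Omega}^2\,\mu(\rd y)=2\norm u^2-2\re\ip{Y_tu\Omega}{\xi_h}\to0.
\end{equation}

Now let $(u_k)_{k\ges1}$ be dense in the unit ball of $\init$, and set
\[
\delta_h(y):=\sum_{k\ges1}2^{-k}\int_0^\infty e^{-t}\norm{(U^{h,y}_t-Y_t)u_k\Omega}^2\,\rd t.
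\]
By \eqref{eqn:mean}, Fubini's theorem and dominated convergence, $\int\delta_h\,\rd\mu\to0$. We may therefore choose real numbers $y_n$ such that $\delta_{1/n}(y_n)\to0$. Let $U^n:=U^{1/n,y_n}$, with associated generators $\widehat Z^x_n$. If $x\in\Vl'$ and $\lambda=1+\norm x^2$ then, writing the resolvents as Laplace transforms,
\[
\norm{(\lambda-\widehat Z^x_n)^{-1}u_k-(\lambda-Z^x)^{-1}u_k}\les\int_0^\infty e^{-t}\norm{(U^n_t-Y_t)u_k\Omega}\,\rd t\to0.
\]
These resolvents are contractions, so they converge strongly on $\init$. Hence $U^n\to Y$, by Proposition~\ref{propn:cocyclecrit}.
\end{proof}

\section{Uniqueness questions}\label{sec:unique}

In this section we express the generator of a quasifree HP~cocycle in terms of an amplitude, and decide when that amplitude is unique. Throughout, $U$ is a Gaussian HP~cocycle with generator $(H,L,I)$, and $L_1$, $L_2$ and $L_0$ are the components of $L$ with respect to the decomposition $\Kil=\kil\oplus\kbar\oplus\Kil_0$.

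We say that $U$ \emph{admits} the amplitude $\Sigma_T$ if it is $(\Ul_T\oplus\Vl_0)$-quasifree. By Proposition~\ref{propn:AW}, $U$ is $\rho$-quasifree if and only if it admits $\Sigma(\rho)$. Following \cite{BGLZ}, an operator $X\in B(\init;\init\ot\Kil)$ is \emph{conjugatable} if there is a bounded operator $X^\pc$ such that $X^\pc[u,v]=\ol{X[v,u]}$ for all $u,v\in\init$.

\begin{propn}\label{propn:form}
Let $T\in\mathcal T$ and set $Q:=(I-T^2)^{1/2}L_1$. Then $U$ admits $\Sigma_T$ if and only if the bounded operators $S_TQ$ and $L_0$ are conjugatable and
\begin{equation}\label{eqn:LQ}
L_1=C_TQ,\qquad L_2=-(S_TQ)^\pc\qquad\text{and}\qquad L_0=-L_0^\pc.
\end{equation}
\end{propn}

\begin{proof}
The first identity always holds, and $S_TQ=TL_1$. By Proposition~\ref{propn:HP}, $U$ admits $\Sigma_T$ if and only if the identities
\begin{equation}\label{eqn:polar}
L_2[u,v]=-\ol{TL_1[v,u]}\qquad\text{and}\qquad L_0[u,v]=-\ol{L_0[v,u]}
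\end{equation}
hold whenever $u=v$. Each side of each identity is conjugate linear in $u$ and linear in $v$. By polarisation, they hold for $u=v$ if and only if they hold for all $u,v\in\init$.
\end{proof}

\begin{rem}
Suppose that $\Sigma_T$ is bounded and $L_0=0$. By \cite[Corollary~4.11]{BGLZ}, $U$ is $\Sigma_T$-quasifree in the sense of that paper if and only if it admits $\Sigma_T$ and, in addition, $L_1$ is conjugatable. In this case \eqref{eqn:LQ} takes the form used there:
\[
\begin{bmatrix}L_1\\L_2\end{bmatrix}=\Sigma_T\begin{bmatrix}Q\\-Q^\pc\end{bmatrix}.
\]
The additional condition is automatic when $\kil$ is finite dimensional.
\end{rem}

Let $\kil^{L_1}:=\{x\in\kil:E^xL_1=0\}$. Among bounded amplitudes, the condition $\kil^{L_1}=\{0\}$ is known to be sufficient for uniqueness \cite[Corollary~5.3]{BGLZ}. The exact condition is an instance of Krein's criterion for the uniqueness of self-adjoint contractive extensions \cite{Kre}; we include the short proof.

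\begin{thm}\label{thm:unique}
Suppose that $U$ admits $\Sigma_T$. Then $U$ admits no other amplitude if and only if
\begin{equation}\label{eqn:Krein}
\kil^{L_1}\cap\Ran T^{1/2}=\{0\}=\kil^{L_1}\cap\Ran(I-T)^{1/2}.
\end{equation}
If $\Sigma_T$ is bounded then \eqref{eqn:Krein} is equivalent to $\kil^{L_1}=\{0\}$.
\end{thm}

\begin{proof}
The space $\mathsf d:=\kil\ominus\kil^{L_1}$ is the closed linear span of the vectors $L_1[u,v]$. By \eqref{eqn:polar}, for $T'\in\mathcal T$, the cocycle $U$ admits $\Sigma_{T'}$ if and only if $T'-T$ vanishes on $\mathsf d$.

Suppose that \eqref{eqn:Krein} fails. Then there is a non-zero vector $x=R^{1/2}w\in\kil^{L_1}$, where $R$ is $T$ or $I-T$, and we may assume that $\norm w^2\les\half$. Thus $\dyad xx\les\half R$. Let $T':=T-\dyad xx$ in the first case and $T':=T+\dyad xx$ in the second. In both cases $T'\ges0$ and $I-T'\ges\half(I-T)$, so $T'\in\mathcal T$. Also $T'-T$ is non-zero and vanishes on $\mathsf d$.

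Conversely, suppose that \eqref{eqn:Krein} holds, and let $R$ be $T$ or $I-T$. If $w\perp R^{1/2}\mathsf d$ then $R^{1/2}w\in\kil^{L_1}$, so $R^{1/2}w=0$. Hence $R^{1/2}\mathsf d$ is dense in $\Ran R^{1/2}$. Now let $T'\in\mathcal T$ be such that $X:=T'-T$ vanishes on $\mathsf d$. Since $-T\les X\les I-T$ and $\ip y{Xy}=\ip{y-d}{X(y-d)}$, we have
\[
-\norm{T^{1/2}(y-d)}^2\les\ip y{Xy}\les\norm{(I-T)^{1/2}(y-d)}^2\qquad\text{for all }y\in\kil\text{ and }d\in\mathsf d.
\]
Each bound can be made arbitrarily close to zero by a choice of $d$, so $X=0$.

The last claim holds because $I-T$ is invertible when $\norm T<1$.
\end{proof}

\section{Quantum random walks}\label{sec:QRW}

In this section we first give a convergence criterion for walks with particles in the state $\rho$, and apply it to Hamiltonian generators. We then identify all limits of such walks, and finish with the repeated-interactions model.

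\subsection*{Walks and their convergence}
Let $\Upsilon:=\bigotimes_{k\ges0}(\Khat,\omega)$ be the toy Fock space. For $\tau>0$, let $D_\tau\colon\Upsilon\to\Fock$ be its standard isometric embedding \cite{AtP,Be1}, which is determined by
\[
D_\tau^*\ve(f)=\bigotimes_{k\ges0}\bigl(\omega+\tau^{1/2}f^{(k)}\bigr),\qquad\text{where }f^{(k)}:=\tau^{-1}\int_{k\tau}^{(k+1)\tau}f(s)\,\rd s.
\]
The projections $D_\tau D_\tau^*$ converge strongly to $I$ as $\tau\to0+$.

\begin{defn}
Let $G\in\Al$ be unitary, and let $G_{(k)}$ be the copy of $G$ which acts on $\init$ and the $k$th factor of $\Upsilon$. The \emph{walk} with generator $G$ and time step $\tau$ is the family
\[
U^{G,\tau}_t:=D_\tau\,G_{(\lfloor t/\tau\rfloor-1)}\cdots G_{(1)}G_{(0)}\,D_\tau^*\qquad(t\ges0).
\]
\end{defn}

For $\Ml=B(\particle)$, these are the embedded walks of \cite[Theorem~6.4]{BGLZ}. In the next two results, $\tau_n\to0+$, each $G_n\in\Al$ is unitary and $U^n:=U^{G_n,\tau_n}$.

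\begin{lemma}\label{lemma:cluster}
For any sequence $(t_n)$ in $\Rplus$, every weak cluster point of $(U^n_{t_n})$ lies in $\Bl$.
\end{lemma}

\begin{proof}
Let $b\in\Ml'$ be skew-adjoint with $z:=b\omega\in\Kil$, let $r>0$ and set
\[
w_\tau:=D_\tau\bigl((e^{\sqrt\tau\,b})^{\ot\lfloor r/\tau\rfloor}\ot I\bigr)D_\tau^*.
\]
Uniformly for $x$ and $y$ in bounded subsets of $\Kil$,
\[
\ip{\omega+\sqrt\tau\,x}{e^{\sqrt\tau\,b}(\omega+\sqrt\tau\,y)}=1+\tau\bigl(\ip xy+\ip xz-\ip zy-\half\norm z^2\bigr)+O(\tau^{3/2}).
\]
Taking products and comparing with \eqref{eqn:Weyl} shows that
\[
\ip{\ve(f)}{w_\tau\ve(g)}\to\ip{\ve(f)}{\Weyl(z1_{[0,r)})\ve(g)}\qquad\text{for all }f,g\in\Step(\Kil).
\]
The limit operator is unitary, so $w_\tau$ and $w_\tau^*$ converge strongly to $\Weyl(z1_{[0,r)})$ and its adjoint. Now $w_{\tau_n}$ commutes with $U^n_{t_n}$, because $b\in\Ml'$ and $D_\tau^*D_\tau=I$. Hence each cluster point commutes with $\Weyl(z1_{[0,r)})$. The result follows from \eqref{eqn:Vprime} and Lemma~\ref{lemma:sep}(a).
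\end{proof}

\begin{propn}\label{propn:walkcrit}
Let $Y$ be a $\rho$-quasifree isometric cocycle, and set
\[
R^x_n:=E^{\omega+\sqrt{\tau_n}\,x}G_nE_\omega\qquad(x\in\Kil).
\]
Then $U^n\to Y$ if and only if $\tau_n^{-1}(R^x_n-I)\to Z^x$ in the graph sense for all $x\in\Vl'$.
\end{propn}

\begin{proof}
Note that $\norm{R^x_n}\les1+\half\tau_n\norm x^2$ and, with averages taken at the time step $\tau_n$,
\begin{equation}\label{eqn:walkdecomp}
E^{\ve(g)}U^n_tE_\Omega=R_n^{g^{(l-1)}}\cdots R_n^{g^{(0)}},\qquad\text{where }l=\lfloor t/\tau_n\rfloor.
\end{equation}
If $g=x1_{[0,r)}$ and $t\les r$ then this equals $(R^x_n)^l$. The condition is therefore necessary, by Theorem~\ref{thm:TK}.

Conversely, suppose that the condition holds. By Theorem~\ref{thm:TK}, $(R^x_n)^{k_n}\to P^x_s$ strongly whenever $x\in\Vl'$ and $k_n\tau_n\to s$. In particular, $R^x_n\to I$ strongly. Let $t_n\to t$, and let $g\in\Step(\Vl')$ take the values $x_0,\ldots,x_m$ as in \eqref{eqn:decomp}. At time $t_n$, the product \eqref{eqn:walkdecomp} consists of consecutive blocks $(R^{x_j}_n)^{k_{j,n}}$, where $k_{j,n}\tau_n\to s_j(t)$, and at most $m$ further factors. These come from the intervals that contain a jump of $g$. Each of them is a convex combination of the operators $R^{x_j}_n$, and so tends strongly to $I$. Thus
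\[
E^{\ve(g)}U^n_{t_n}E_\Omega\to E^{\ve(g)}Y_tE_\Omega\qquad\text{strongly.}
\]
By Lemmas~\ref{lemma:cluster} and~\ref{lemma:sep}(c), $U^n_{t_n}\to Y_t$ strongly. Since $Y$ is strongly continuous, $U^n\to Y$.
\end{proof}

The limit of a Hamiltonian walk depends only on how the Hamiltonian acts on $\init\ot\omega$. If $H(\tau)$ is self-adjoint and its domain contains $\init\ot\omega$, then $H(\tau)E_\omega$ is bounded, by the closed graph theorem.

\begin{propn}\label{propn:Ham}
For each $\tau>0$, let $H(\tau)$ be a self-adjoint operator affiliated with $\Al$ whose domain contains $\init\ot\omega$. Suppose there are bounded operators $H$ and $L$ such that
\[
E^\omega H(\tau)E_\omega\to H\qquad\text{and}\qquad L_\tau:=\ri\tau^{1/2}H(\tau)E_\omega\to L\qquad\text{strongly as }\tau\to0+.
\]
Then $(H,L,I)$ generates a $\rho$-quasifree HP~cocycle, and the walks with generators $e^{\ri\tau H(\tau)}$ and time steps $\tau$ converge to it.
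\end{propn}

\begin{proof}
It suffices to work along a sequence of time steps, so we may assume that the operators $L_\tau$ are uniformly bounded. The operator $H$ is self-adjoint, and $E^\omega L=0$, so $L\in B(\init;\init\ot\Kil)$. For all $b\in\Ml'$, affiliation gives $H(\tau)E_{b\omega}=bH(\tau)E_\omega$, and hence
\begin{equation}\label{eqn:adjoint}
L_\tau^*E_{b\omega}=-E^{b^*\omega}L_\tau.
\end{equation}
As $\Ml'\omega$ is dense, it follows that $L_\tau^*\to L^*$ strongly. Passing to the limit in \eqref{eqn:adjoint} and using \eqref{eqn:Vprime}, we see that $L^*E_z=E^zL$ for all $z\in\Vl'$. Thus $L[u,u]\in\Vl$ for all $u\in\init$, and the first claim follows from Proposition~\ref{propn:HP}.

Let $X_\tau:=\tau H(\tau)$. Then $X_\tau E_{b\omega}=-\ri\tau^{1/2}bL_\tau\to0$ for all $b\in\Ml'$. If $\varphi$ is bounded and continuous and $\epsilon>0$, then $|\varphi(s)-\varphi(0)|\les\epsilon+C_\epsilon|s|$ on $\Real$ for some constant $C_\epsilon$. Hence $\varphi(X_\tau)\to\varphi(0)I$ strongly. We apply this to
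\[
\varphi_1(s):=\frac{e^{\ri s}-1}{\ri s}\qquad\text{and}\qquad\varphi_2(s):=\frac{e^{\ri s}-1-\ri s}{s^2},
\]
for which $\varphi_1(0)=1$ and $\varphi_2(0)=-\half$. By the spectral theorem, for all $x\in\Kil$,
\[
\tau^{-1}\bigl(E^{\omega+\sqrt\tau\,x}e^{\ri X_\tau}E_\omega-I\bigr)=\ri E^\omega H(\tau)E_\omega+L_\tau^*\varphi_2(X_\tau)L_\tau+E^x\varphi_1(X_\tau)L_\tau.
\]
The right-hand side converges strongly to $\ri H-\half L^*L+E^xL$. Proposition~\ref{propn:walkcrit} completes the proof.
\end{proof}

\subsection*{The class of limits}

\begin{thm}\label{thm:main}
Let $\rho$ be a faithful normal state on a von Neumann algebra $\Ml$ with separable predual, and let $Y=(Y_t)_{t\ges0}$ be a family in $B(\init\ot\Fock)$. The following are equivalent.
\begin{itemize}
\item[(i)] There are time steps $\tau_n\to0+$ and unitaries $G_n\in B(\init)\uwot\Ml$ such that $U^{G_n,\tau_n}\to Y$.
\item[(ii)] For each $\tau>0$ there are self-adjoint operators $\Hsys(\tau)\in B(\init)$ and $\Hint(\tau)\in B(\init)\uwot\Ml$, with $E^\omega\Hint(\tau)E_\omega=0$, such that the walks with generators
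\[
\exp\ri\tau\bigl(\Hsys(\tau)\ot I+\tau^{-1/2}\Hint(\tau)\bigr)
\]
and time steps $\tau$ converge to $Y$ as $\tau\to0+$.
\item[(iii)] $Y$ is a $\rho$-quasifree isometric cocycle.
\end{itemize}
In particular, the HP~cocycle with generator $(H,L,W)$ is a limit of walks if and only if $W=I$ and, for all $u\in\init$, the vector $L[u,u]$ lies in $\Dom\Delta^{1/2}$ and satisfies $J\Delta^{1/2}L[u,u]=-L[u,u]$.
\end{thm}

\begin{proof}
Clearly (ii) implies (i).

Suppose that (i) holds. Write $U^n:=U^{G_n,\tau_n}$ and $\Pi_n:=D_{\tau_n}D_{\tau_n}^*$. Since $(U^n_t)^*U^n_t=U^n_0=\Pi_n\to I$, each $Y_t$ is an isometry and $Y_0=I$. By Lemma~\ref{lemma:cluster}, $Y_t\in\Bl$. We have $U^n_t=X_n\Pi_n$ for a contraction $X_n\in B(\init\ot\Fock_{t)})\ot I$, so $X_n\to Y_t$ strongly and $Y_t$ also lies in this algebra. Each $U^n$ is right continuous and the convergence is locally uniform, so $Y$ is strongly right continuous.

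It remains to check the cocycle identity. Given $r,t\ges0$, let $r_n:=\tau_n\lceil r/\tau_n\rceil$. By construction,
\[
U^n_{r_n+t}=\sigma_{r_n}(U^n_t)\,U^n_{r_n}.
\]
Since $r_n\to r$ from above, $U^n_{r_n+t}\to Y_{r+t}$ and $U^n_{r_n}\to Y_r$ strongly. Furthermore,
\[
\norm{\sigma_{r_n}(U^n_t-Y_t)u\ve(f)}\les\norm{\ve(f)}\,\norm{(U^n_t-Y_t)u\ve(f(\cdot+r_n))}\to0,
\]
because the vectors $\ve(f(\cdot+r_n))$ converge in norm. Also $\sigma_{r_n}(Y_t)\to\sigma_r(Y_t)$ weakly, by the continuity of the shift. Hence $Y_{r+t}=\sigma_r(Y_t)Y_r$, and (iii) holds.

To see that (iii) implies (ii), suppose first that $Y$ is a $\rho$-quasifree HP~cocycle, with generator $(H,L,I)$. Let $(p_n)$ be a sequence of finite-rank projections on $\init$ which increases to $I$. Fix $n$, and choose a basis $(h_k)$ of $B(p_n\init)$ which consists of self-adjoint operators and is orthonormal for the trace. Then
\[
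p_nLp_n=\sum_kh_k\ot|z_k\rangle,\qquad\text{where }z_k=\sum_l\lambda_lL[e_l,e_l]\ \text{ if }\ h_k=\sum_l\lambda_l\dyad{e_l}{e_l}.
\]
The numbers $\lambda_l$ are real, so $z_k\in\Vl$ by Proposition~\ref{propn:HP}. By the definition of $\Vl$, there are self-adjoint elements $a_k\in\Ml$ with $\rho(a_k)=0$ such that $H_n:=\sum_kh_k\ot a_k$ satisfies
\[
\norm{\ri H_nE_\omega-p_nLp_n}\les1/n.
\]
Thus $\ri H_nE_\omega\to L$ strongly. By Proposition~\ref{propn:Ham}, (ii) holds with $\Hsys(\tau):=H$ and $\Hint(\tau):=H_{\lceil1/\tau\rceil}$.

Now let $Y$ be any $\rho$-quasifree isometric cocycle, and let $d$ be a metric for the convergence \eqref{eqn:conv}. By Theorem~\ref{thm:approx}, for each $m\ges1$ there is a $\rho$-quasifree HP~cocycle $Y^m$ with $d(Y^m,Y)<1/m$. By the case just treated, there are a family of Hamiltonians as in (ii) and a number $\epsilon_m>0$ such that the corresponding walk is within $1/m$ of $Y^m$ whenever $\tau\les\epsilon_m$. We may assume that $(\epsilon_m)$ decreases strictly to zero. Using the $m$th family for $\epsilon_{m+1}<\tau\les\epsilon_m$, and the first for $\tau>\epsilon_1$, gives (ii).

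The final claim follows from Proposition~\ref{propn:HP} and \eqref{eqn:V}.
\end{proof}

\begin{rem}
Faithfulness enters through the totality of $\Vl'$, and we make no claim without it. For non-faithful states the limit may contain gauge terms \cite{AtP,Be3}.
\end{rem}

\subsection*{Repeated interactions}

\begin{thm}\label{thm:RI}
Let $H_0\in B(\init)\uwot\Ml$ be self-adjoint, and let $\Hint$ be a self-adjoint operator affiliated with $B(\init)\uwot\Ml$. For $\tau>0$, let $U^\tau$ be the walk with time step $\tau$ and generator $G(\tau):=\exp\ri\tau(H_0+\tau^{-1/2}\Hint)$. The following are equivalent.
\begin{itemize}
\item[(i)] The walks $U^\tau$ converge to an HP~cocycle as $\tau\to0+$.
\item[(ii)] The walks $U^\tau$ converge to an HP~cocycle along some sequence $\tau_n\to0+$.
\item[(iii)] $\init\ot\omega\subseteq\Dom\Hint$ and $E^\omega\Hint E_\omega=0$.
\end{itemize}
In this case, the limit $U$ has the following properties.
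\begin{itemize}
\item[(a)] Its generator is $(E^\omega H_0E_\omega,L,I)$, where $L=\ri\Hint E_\omega$.
\item[(b)] It admits the amplitude $\Sigma(\rho)$, so that $L$ has the form \eqref{eqn:LQ} with $T=T(\rho)$.
\item[(c)] It admits no other amplitude if and only if \eqref{eqn:Krein} holds with $T=T(\rho)$.
\end{itemize}
\end{thm}

\begin{proof}
If (iii) holds then Proposition~\ref{propn:Ham} gives (i) and (a), and shows that $U$ is $\rho$-quasifree. Then (b) follows from Propositions~\ref{propn:AW} and~\ref{propn:form}, and (c) from Theorem~\ref{thm:unique}. Clearly (i) implies (ii).

Suppose that (ii) holds. Set $G_n:=G(\tau_n)$ and $K_n:=\tau_n^{-1}E^\omega(G_n-I)E_\omega$, and let $u\in\init$. The limit is $\rho$-quasifree, by Theorem~\ref{thm:main}, and its generator $Z^0$ is bounded. By Proposition~\ref{propn:walkcrit}, there are vectors $u_n\to u$ such that $(K_nu_n)$ converges. Since $G_n$ is unitary,
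\[
\norm{(G_n-I)u_n\omega}^2=-2\tau_n\re\ip{u_n}{K_nu_n}=O(\tau_n).
\]
Duhamel's formula gives $\norm{G_n-e^{\ri\sqrt{\tau_n}\,\Hint}}\les\tau_n\norm{H_0}$. Therefore the vectors
\[
\xi_n:=\tau_n^{-1/2}\bigl(e^{\ri\sqrt{\tau_n}\,\Hint}-I\bigr)u_n\omega
\]
form a bounded sequence, and $E^\omega\xi_n=\tau_n^{1/2}K_nu_n+O(\tau_n^{1/2})\to0$. Let $\xi$ be a weak cluster point of this sequence, so that $E^\omega\xi=0$. For all $\eta\in\Dom\Hint$,
\[
\ip\eta{\xi_n}=\bigl\langle\tau_n^{-1/2}\bigl(e^{-\ri\sqrt{\tau_n}\,\Hint}-I\bigr)\eta,\,u_n\omega\bigr\rangle\to\ip{-\ri\Hint\eta}{u\omega}.
\]
As $\Hint$ is self-adjoint, it follows that $u\omega\in\Dom\Hint$ and $\ri\Hint u\omega=\xi$. Hence (iii) holds.
\end{proof}

\begin{rems}
(i) Let $\Ml=B(\particle)$ and $H_0=\Hsys\ot I+I\ot\Hpar$. A bounded operator $\Hint$ with no diagonal part satisfies condition (iii). For such $\Hint$ we have $L_0=0$ and, by Example~\ref{ex:typeI},
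\[
\ip{u\ot\dyad\zeta\eta}{Qv}=\ri\sqrt{\gamma_\beta-\gamma_\alpha}\,\ip{u\ot\zeta}{\Hint(v\ot\eta)}
\]
for $\zeta\in\Ran P_\alpha$ and $\eta\in\Ran P_\beta$ with $\alpha>\beta$. This is the operator $Q$ of \cite[Theorem~6.8]{BGLZ}. The three assumptions made there serve to make $\Sigma(\rho)$ bounded, $L_1$ conjugatable and $L_0$ zero, respectively.

(ii) If $\particle$ is infinite dimensional and $\rho$ is a Gibbs state for $\Hpar$, then $\Hpar$ is necessarily unbounded. Proposition~\ref{propn:Ham} covers this case. Suppose that $\rho(\Hpar^2)<\infty$, that $\Hsys$ is bounded and that $\Hint$ satisfies (iii). Then one may take $H(\tau)$ to be any self-adjoint extension, affiliated with $\Al$, of $\Hsys\ot I+I\ot\Hpar+\tau^{-1/2}\Hint$.
\end{rems}

\begin{example}\label{ex:swap}
Let $\init=\particle=\ell^2(\mathbb Z_+)$, with matrix units $e_{jk}=\dyad{e_j}{e_k}$. Let $\Ml=B(\particle)$ and $\varrho=\sum_k\gamma_ke_{kk}$, where $\gamma_k$ is proportional to $(k+1)^{-2}$. Take the centred exchange interaction
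\[
\Hint:=\sum_{j,k}e_{kj}\ot e_{jk}-\varrho\ot I.
\]
This operator is bounded and $E^\omega\Hint E_\omega=0$, so Theorem~\ref{thm:RI} applies. We find that
\[
L_1[e_k,e_j]=\ri\sqrt{\gamma_k}\,e_{jk}\quad(j>k)\qquad\text{and}\qquad L_0[e_0,e_0]=\ri\bigl(\sqrt{\gamma_0}\,e_{00}-\gamma_0\,\omega\bigr)\neq0.
\]
Hence $\kil^{L_1}=\{0\}$, and $\Sigma(\rho)$ is the only amplitude that the limit admits. It is unbounded, because $\gamma_k/\gamma_{k+1}\to1$. The operator $L_1$ is not conjugatable, since a conjugate would satisfy
\[
\norm{L_1^\pc e_0}^2=\sum_j\norm{L_1[e_0,e_j]}^2=\sum_{j>0}\gamma_0=\infty.
\]
Finally, as $L_0\neq0$, the Brownian part of the noise is present. Thus all three ways in which our notion of quasifree cocycle extends that of \cite{BGLZ} are needed to describe this limit.
\end{example}

\end{document}
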